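# The minimal Maslov number of a monotone Lagrangian $S^1\times S^{n-1}\subset\mathbb C^n$ is $2$ or $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For even $n$, Oh proved that the minimal Maslov number of a monotone Lagrangian $S^1\times S^{n-1}\subset\mathbb C^n$ divides $n$, and Polterovich realized the values $2$ and $n$. We prove that no other divisor occurs. The proof applies Steenrod operations to the circle-equivariant Morse theory of the action functional. In contrast, every even divisor occurs after taking a product with $S^1$ or $S^3$. This also completes the realization results of Oganesyan and Sun for $S^{p-1}\times S^{n-p-1}\times T^2$ and $S^{n-2}\times T^2$.

## 1. Introduction

For a closed connected $n$-manifold $L$, let $\mathcal N(L)$ be the set of minimal Maslov numbers of monotone Lagrangian embeddings $L\hookrightarrow\mathbb C^n$. If $L$ is orientable, these numbers are even.

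### Previous results

For odd $n\ge3$ one has $\mathcal N(S^1\times S^{n-1})=\{2\}$; see [F, D]. For even $n$, the examples of Polterovich [P] and the spectral sequence of Oh [Oh] give
$$\{2,n\}\subseteq \mathcal N(S^1\times S^{n-1})\subseteq\{\text{even divisors of }n\}.\tag{1}$$
Oganesyan and Sun [OS] point out that no example with $N\ne2,n$ is known. To my knowledge, neither inclusion in (1) has been improved.

Using Damian's lifted Floer homology [D] and the constructions of [Og], the paper [OS] obtains the following for larger products.

* For even $p,n$, every $N\in\mathcal N(S^{p-1}\times S^{n-p-1}\times T^2)$ divides $p$ or $n-p$. If $n\ge2p$, every even divisor of $p$ occurs.
* For odd $n>3$, the set $\mathcal N(S^{n-2}\times T^2)$ contains the proper divisors of $n-1$ congruent to $2$ modulo $4$.
* Theorem 1.2 of [OS] states that, for even $p$, every $N\in\mathcal N((S^{p-1})^m\times T^l)$ divides $p$. For $m=l=1$ this is Oh's bound.

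### New results

The main theorem closes the gap in (1), and shows that the divisibility restriction from Floer homology is not sharp.

**Theorem A.** *For every even $n\geq 4$,*
$$\mathcal N(S^1\times S^{n-1})=\{2,n\}.$$

This is new whenever $n/2$ is composite. For example, there is no monotone Lagrangian $S^1\times S^7\subset\mathbb C^8$ with minimal Maslov number $4$.

The obstruction disappears when a factor $S^1$ or $S^3$ is added.

**Theorem B.** *Let $L=T^l\times S^{d_1}\times\dots\times S^{d_m}$ with all $d_i\ge2$. Assume that $l\ge2$, or that $l=1$ and some $d_i$ equals $3$. Then*
$$\mathcal N(L)\supseteq\{2\}\cup\{N>0\text{ even}: N\mid d_i+1\text{ for some }i\}.$$
*Equality holds if $m\le1$, and also if $m=2$ and $d_1\equiv d_2\pmod 2$.*

In particular:

* For even $p,n$ with $2\le p\le n-2$, the set $\mathcal N(S^{p-1}\times S^{n-p-1}\times T^2)$ consists exactly of the even numbers dividing $p$ or $n-p$.
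* For odd $n>3$, the set $\mathcal N(S^{n-2}\times T^2)$ consists exactly of the even divisors of $n-1$.
* For $l\ge2$, every even value allowed by [OS, Theorem 1.2] occurs. We do not use that theorem.

The case $l\geq2$ of Theorem B is a short application of the product construction of Audin–Lalonde–Polterovich [ALP] and Evans–Kędra [EK]. We do not determine $\mathcal N(L)$ for the remaining products of spheres.

### Method

We work in Viterbo's framework [V]: a circle-invariant, finite-dimensional reduction of the action functional, whose relevant critical points are closed geodesics of $L$. We use the linking sets of Hofer and Zehnder [HZ].

Write $n=kN$. The fundamental class of $L$ must be killed by the geodesics winding $k$ times around $S^1$, and these have stabilizer $\mathbb Z/k$. We compute how the stabilizer acts on their negative spaces, and show that this action is incompatible with the mod $p$ Steenrod operations for any prime $p\mid k$. The use of operations on Thom classes is in the spirit of Steenrod and Whitehead [SW]. Contributions of longer geodesics are excluded by a descent on $p$-adic valuations.

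We use $\omega=\sum dx\wedge dy$ and Hamilton's equation $\dot z=i\nabla H$. The counterclockwise unit circle has area $\pi$ and Maslov index $2$.

## 2. A finite-dimensional action function

In §§2–5 we suppose, for a contradiction, that $n\ge4$ is even and that $L\cong S^1\times S^{n-1}$ is a monotone Lagrangian in $\mathbb C^n$ with minimal Maslov number $N\ne2,n$. By (1),
$$n=kN,\qquad N\ge4\text{ even},\qquad k\ge2.$$
In particular $n\ge8$. Fix a prime $p\mid k$. Then $n/p$ is even and at least $4$. Orient the circle factor so that it has area $a>0$ and Maslov index $N$.

### 2.1. The Hamiltonian

Give $L$ the round product metric in which the circle and the great circles have length $1$. A closed geodesic $\mathbb R/\mathbb Z\to L$ has *type* $(j,m)$ if it winds $j\in\mathbb Z$ times around $S^1$ and $m\ge0$ times around a great circle. Its length is $\ell=\sqrt{j^2+m^2}$. The geodesics of a given type form the manifold $S^1\times S^{n-1}$ if $m=0$, and $S^1\times US^{n-1}$ if $m\ge1$. Here $US^{n-1}$ is the unit tangent bundle.

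Fix a Weinstein neighbourhood $\{(q,\xi)\in T^*L:|\xi|<\rho\}$, with $\omega=d\xi\wedge dq$, inside a ball $\{|z|<R\}$. Choose radii $0<r_1<r_2<r_3<\rho$, a number $\sigma>n$ with $\sigma^2\notin\mathbb Z$, and a smooth function $h:[0,\rho)\to[0,\infty)$ such that:

* $h$ is a positive multiple of $r^2$ near $0$, and $h''>0$ on $[0,r_1)$;
* $h'=\sigma$ on $[r_1,r_2]$;
* $h''<0$ on $(r_2,r_3)$, and $h$ equals a constant $C$ on $[r_3,\rho)$;
* $\sigma r_1<a/2$ and $h(r_2)>(n+1)a+n\rho+\pi(R^2+1)$.

To achieve this, take $r_2=\rho/2$, then $\sigma$ large, then $r_1$ small.

Put $H=h(|\xi|)$ on the Weinstein neighbourhood, $H=C$ on the rest of the ball, and $H=g(|z|^2)$ outside the ball. Here $g=C$ near $R^2$, $0\le g'\le3\pi/2$, and $g'=3\pi/2$ on $[R^2+1,\infty)$. Thus $H\ge0$, and $\nabla H(z)-3\pi z$ has compact support.

The $1$-periodic orbits of $H$ are the critical points of
$$A_H(x)=\int_0^1\Big(\tfrac12\langle-i\dot x,x\rangle-H(x)\Big)dt .$$
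Those outside $\{|\xi|<r_3\}$ are constants or simple circles. Their action is at most $\pi(R^2+1)-C<-a$.

The others are lifts of closed geodesics to a radius $r=|\xi|$ with $h'(r)=\ell$. Each type with $0<\ell<\sigma$ gives a *lower* family, with $r<r_1$, and an *upper* family, with $r>r_2$. We regard $L$ itself as the lower family of type $(0,0)$. A family of type $(j,m)$ has action
$$ja+rh'(r)-h(r).\tag{2}$$
The function $rh'-h$ has derivative $rh''$. It therefore increases strictly from $0$ on $[0,r_1]$, and it is less than $a/2$ everywhere.

Lengthening the linear part of $h$ by a small $\varepsilon$ leaves the lower actions fixed and changes each upper action by $\varepsilon(\ell-\sigma)$. There are finitely many families, so we may assume that no upper family has the same action as a lower one.

### 2.2. Reduction

We use the standard saddle point reduction [AZ, CZ, Lo]. Take a large integer $M$, divisible by $n!$, with $2\pi M>\sup\|H''\|$. Put
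$$E=\bigoplus_{|s|\le M}e^{2\pi ist}\mathbb C^n,\qquad d=\tfrac12\dim_{\mathbb R} E .$$
For $v\in E$, the function $A_H(v+w^-+w^+)$ is strictly concave in the Fourier modes $w^-$ below $-M$ and strictly convex in the modes $w^+$ above $M$. It has a unique critical point $w(v)$, which depends smoothly on $v$. Set
$$f(v)=A_H(v+w(v)).$$

Critical points of $f$ correspond bijectively to $1$-periodic orbits $x$. If $\Phi(t)$ is the linearized flow along $x$, then
$$\operatorname{nullity}=\dim\ker(\Phi(1)-1),\qquad \text{Morse index}=d+\operatorname{cz}(\Phi).\tag{3}$$
Here $\operatorname{cz}$ is the lower semicontinuous Conley–Zehnder index, normalized to equal $n$ for $\varepsilon|z|^2$ with $\varepsilon>0$ small; see [CZ] and [Lo, §6.1]. We call the Morse index minus $d$ the *relative index*.

The circle $T=\mathbb R/\mathbb Z$ acts on $E$ by time translation. By uniqueness of $w(v)$, the function $f$ is $T$-invariant.

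Let $F\subset V\subset E$ be the sums of the modes $s\le0$ and $s\le1$, respectively. Then $\dim F=d+n$. For $v\in F$, convexity in $w^+$ and the inequality $H\ge0$ give $f(v)\le A_H(v+w^-(v))\le0$. Thus
$$f|_F\le0.\tag{4}$$

The difference $\nabla f(v)-(-i\frac{d}{dt}-3\pi)v$ is bounded. Hence $|\nabla f|\to\infty$ at infinity, so $f$ satisfies the Palais–Smale condition. It also follows that
$$f(v)\to-\infty\quad\text{as }|v|\to\infty\text{ in }V.\tag{5}$$

For $0\le j\le2k$, let $C_j\subset E$ be the lower family of type $(j,0)$. It exists because $2k<\sigma$. For $j\geq1$ we have
$$C_j\cong \big(T/(\mathbb Z/j)\big)\times S^{n-1}$$
as a $T$-space, with trivial action on the sphere. Let $\nu_j\to C_j$ be the negative bundle of the Hessian of $f$.

**Lemma 1.** *Put $I_0=0$ and $I_m=(2m-1)(n-2)$ for $m\ge1$.*

*(a) All lower and upper families are nondegenerate critical manifolds. For type $(j,m)$, the relative index is $jN+I_m$ for the lower family and $jN+I_m-1$ for the upper family.*

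*(b) An upper family with action at least $-a/2$ has relative index at least $2n$.*

*(c) Let $1\le j\le2k$, and let $W_j$ be a fibre of $\nu_j$, viewed as a representation of $\mathbb Z/j$. For each $s\mid j$,*
$$\dim W_j^{\mathbb Z/s}=\dim F^{\mathbb Z/s}-n+jN/s.\tag{6}$$
*Moreover, $W_j$ admits an invariant complex structure.*

*Proof.* (a) This is a case of Viterbo's index formula [V], which we verify directly. Along each closed geodesic there is a periodic parallel orthonormal frame that diagonalizes the curvature operator. Its horizontal and vertical lifts form a symplectic frame along the orbit. In this frame the linearized equation splits into planar blocks. For $\ell>0$ these are:

* one tangential shear $\dot q=h''(r)\xi,\ \dot\xi=0$;
* positive shears $\dot q=(\ell/r)\xi,\ \dot\xi=0$, of which there are $n-1$ if $m=0$ and one if $m\ge1$;
* if $m\ge1$, a further $n-2$ oscillators $\dot q=(\ell/r)\xi,\ \dot\xi=-(r/\ell)(2\pi m)^2q$.

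For $\ell=0$ there are $n$ positive shears. The nullity is therefore $n$ if $m=0$ and $2n-2$ otherwise. In both cases it equals the dimension of the family.

Counting negative Fourier modes shows that a positive shear has index $0$, a negative shear has index $-1$, and an oscillator making $m$ full turns has index $2m-1$. In our frame the total is thus $I_m$ for a lower family and $I_m-1$ for an upper one. Passing to the constant frame of $\mathbb C^n$ adds the Maslov index of the loop of horizontal Lagrangian planes. Shrinking $\xi$ to zero shows that this Maslov index is $jN$. Now apply (3).

(b) By (2), such a family has $j\ge0$. Suppose its relative index is less than $2n$. Then $jN\le2n$ and $I_m\le2n$. Since $N\geq4$ and $n\geq8$, we get $j\le n/2$ and $m\le1$, so $\ell\le n$. By (2), the action is at most $na+n\rho-h(r_2)<-a$, a contradiction.

(c) A $\mathbb Z/s$-invariant loop has the form $x(t)=\bar x(st)$, and $A_H(x)=sA_{H/s}(\bar x)$. Hence $f|_{E^{\mathbb Z/s}}$ is $s$ times the reduced function of $H/s$ with cutoff $M/s$. A point of $C_j$ corresponds to a lower orbit of $H/s$ of type $(j/s,0)$. The computation in (a), applied to $H/s$, gives
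$$\dim W_j^{\mathbb Z/s}=\tfrac12\dim E^{\mathbb Z/s}+jN/s .$$
This is (6), because $\dim F^{\mathbb Z/s}=\frac12\dim E^{\mathbb Z/s}+n$.

Taking $s=1$ and $s=j$ in (6), we see that both $W_j$ and its trivial summand have even dimension. So the sign representation, if present, also has even multiplicity. All other real irreducible representations of a cyclic group are planar rotations. Hence $W_j$ admits an invariant complex structure. ∎

## 3. Cohomology of the sublevel sets

All homology and cohomology in §§3–5 has coefficients in $\mathbb F_p$. We write $H_T^*$ for Borel cohomology, with $H_T^*(\mathrm{pt})=\mathbb F_p[c]$ and $\deg c=2$. For pairs of subsets of $E$ we use the shifted groups
$$\mathsf H_u=H_{d+u},\qquad \mathsf H^u=H^{d+u},\qquad \mathsf H^u_T=H_T^{d+u}.$$

Write $f^b=\{f\le b\}$. Each $C_j$ is the only critical manifold on its level. Choose $b_j<f(C_j)<b_j'$ very close to $f(C_j)$. In particular, we require $-a/2<b_0$ and $b_j'<b_{j+1}$, and that $C_j$ is the whole critical set in $f^{-1}[b_j,b_j']$. Define the pairs
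$$X_j=(E,f^{b_j}),\qquad G_j=(f^{b_j'},f^{b_j}),\qquad Q_j=(f^{b_{j+1}},f^{b_j'}).$$

By (2), the lower families above level $b_j$ have types $(j',m)$ with $j'\ge j$. Those between levels $b'_j$ and $b_{j+1}$ have types $(j,m)$ with $m\ge1$. By Lemma 1(b), every upper family above level $b_0$ has relative index at least $2n$.

**Lemma 2.** *Let $1\le j<2k$.*

*(a) The groups $\mathsf H_u$, $\mathsf H^u$, $\mathsf H^u_T$ vanish on $X_{j+1}$ for $u<(j+1)N$. They vanish on $Q_j$ for $u<\min(jN+n-2,\,2n)$. In the latter range the sequence*
$$\mathsf H_T^u(X_{j+1})\to \mathsf H_T^u(X_j)\to \mathsf H_T^u(G_j)\tag{7}$$
*is exact.*

*(b) Restriction from $X_j$ to $G_j$ is an isomorphism on $\mathsf H^{jN+1}$ and on $\mathsf H_T^{jN+1}$.*

*(c) The bundle $\nu_j$ is orientable. If $U_j\in\mathsf H_T^{jN}(G_j)$ is its Thom class, then for $u\le n-2$ restriction to one $T$-orbit in $C_j$ gives an isomorphism*
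$$\mathsf H_T^{jN+u}(G_j)\cong H^u(B\mathbb Z/j)\cdot U_j .$$

*Proof.* Suppose all critical manifolds between two regular levels have relative index greater than $u$. Then Morse–Bott theory shows that all three groups vanish in degree $u$ on the corresponding pair. With Lemma 1, this gives the vanishing statements in (a).

A class on $X_j$ that vanishes on $G_j$ comes from $(E,f^{b_j'})$. If $\mathsf H_T^u(Q_j)=0$, it then comes from $X_{j+1}$. This proves that (7) is exact.

Above level $b_j'$, every relative index is at least
$$\min\big(jN+n-2,\ (j+1)N,\ 2n\big)\ge jN+4 .$$
So (b) follows from the exact sequence of the triple $(E,f^{b_j'},f^{b_j})$.

By equivariant Morse–Bott theory, $G_j$ has the ordinary and equivariant cohomology of the disc and sphere bundle pair $(D\nu_j,S\nu_j)$. The Borel construction of $C_j$ is $B\mathbb Z/j\times S^{n-1}$. The bundle is orientable because $W_j$ is complex and $S^{n-1}$ is simply connected. The Thom isomorphism now gives (c). ∎

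If $p\nmid j$, then $H^*(B\mathbb Z/j)$ vanishes in positive degrees. If $p\mid j$, it has basis $c^s,\ c^s\alpha$ for $s\ge0$, where $\deg\alpha=1$. Put
$$\mathcal J=\{j:\ k\le j<2k,\ p\mid j\}.$$
For $j\in\mathcal J$, Lemma 2(b) gives a unique class
$$\theta_j\in\mathsf H_T^{jN+1}(X_j)\qquad\text{with}\qquad\theta_j|_{G_j}=\alpha U_j .$$

**Lemma 3.** *Let $k<j\le2k$, and let $u<2n$ be odd. Then $\mathsf H_T^u(X_j)$ is spanned by the images of the classes $c^s\theta_{j'}$ with $j'\in\mathcal J$, $j'\ge j$, $s\geq0$ and $j'N+1+2s=u$.*

*Proof.* We use downward induction on $j$. For $j=2k$ the group is zero by Lemma 2(a). For $k<j<2k$ we have $u-jN\le n-5$, so (7) is exact and Lemma 2(c) applies. Since $u-jN$ is odd, the last group in (7) is either zero or spanned by the restriction of some $c^s\theta_j$. ∎

## 4. The linking class

Let $DV\subset V$ be a large closed ball centred at $0$, with boundary $SV$. Put $DF=DV\cap F$ and $SF=SV\cap F$. By (5), we may assume that $f\le b_0$ on $SV$ and that $C_0$ lies in the interior of $DF$. Set
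$$Y=(DV,\ SV\cup DF).$$
By (4), inclusion gives compatible $T$-maps $\iota:Y\to X_j$ for $1\le j\le 2k$.

The restriction $H_T^*(DV,SV)\to H_T^*(DF,SF)$ sends the Thom class $U_V$ to $\pm c^nU_F$, so it is injective. The exact sequence of the triple $(DV,SV\cup DF,SV)$ then gives
$$\mathsf H_T^*(Y)=\mathbb F_p[c]/(c^n)\cdot y,\qquad y=\delta U_F\in \mathsf H_T^{n+1}(Y).\tag{8}$$

**Lemma 4.** $\iota^*\theta_k\ne0$.

*Proof.* **Step 1: $[DF]\ne0$ in $\mathsf H_n(G_0)$.** Take $x\in C_0$. It has value $0$, Morse index $d$ and nullity $n$. The Morse–Bott lemma gives a disc $\Delta$ centred at $x$, of codimension $d+n=\dim F$, on which $f$ is a positive definite quadratic form in suitable coordinates. As $b_0'$ is small, we may take $\partial\Delta\subset f^{-1}(b_0')$.

By (4), the disc $\Delta$ meets $F$ only at $x$. The intersection is transverse, since the Hessian is positive definite on $T_x\Delta$ and negative semidefinite on $F$. Intersection with $\Delta$ defines a homomorphism $\mathsf H_n(G_0)\to\mathbb F_p$, and its value on $[DF]$ is $\pm1$.

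**Step 2: $[DF]\ne0$ in $\mathsf H_n(f^{b_1},f^{b_0})$.** It suffices to show that $\mathsf H_{n+1}(Q_0)=0$. The upper families in $Q_0$, and the lower families of type $(0,m)$ with $m\ge2$, have relative index greater than $n+1$. The lower family of type $(0,1)$ has relative index $n-2$. Its contribution is $H_3(S^1\times US^{n-1})$, possibly with twisted coefficients. This group vanishes because $US^{n-1}$ is $(n-3)$-connected and $n\ge8$.

**Step 3: $\iota_*:\mathsf H_{n+1}(Y)\to\mathsf H_{n+1}(X_k)$ is nonzero.** Since $\mathsf H_n(DV,SV)=0$, there is a class $[Y]\in\mathsf H_{n+1}(Y)$ with boundary $[DF]$. By Step 2 and naturality of the boundary map, $\iota_*[Y]\ne0$ in $\mathsf H_{n+1}(X_1)$.

For $1\le j<k$ we have $5\le n+1-jN\le n-3$, so
$$\mathsf H_{n+1}(G_j)\cong H_{n+1-jN}(S^1\times S^{n-1})=0 .$$
Also $\mathsf H_{n+1}(Q_j)=0$ by Lemma 2(a). Hence $\mathsf H_{n+1}(f^{b_k},f^{b_1})=0$, and $\mathsf H_{n+1}(X_1)\to\mathsf H_{n+1}(X_k)$ is injective.

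**Step 4: conclusion.** By Lemma 2(b) and the Thom isomorphism,
$$\mathsf H^{n+1}(X_k)\cong H^1(C_k)\cong\mathbb F_p.$$
By Step 3, $\iota^*$ is nonzero on this group. The forgetful map $H_T^1(C_k)\to H^1(C_k)$ is the map
$$\operatorname{Hom}(\mathbb Z/k,\mathbb F_p)\to\operatorname{Hom}(\mathbb Z,\mathbb F_p)$$
induced by the surjection $\mathbb Z\to\mathbb Z/k$. It is an isomorphism because $p\mid k$. Thus $\theta_k$ maps to a generator of $\mathsf H^{n+1}(X_k)$, and so $\iota^*\theta_k\ne0$. ∎

## 5. Proof of Theorem A

### 5.1. Steenrod operations

Let $P=\sum_{q\ge0}P^q$ be the total Steenrod power, with $P^q=Sq^{2q}$ if $p=2$. Thus $P^q$ has degree $2(p-1)q$. Put $\zeta=c^{p-1}$, so that $P(c)=c(1+\zeta)$.

Let $W$ be a complex representation of $T$, or of $\mathbb Z/j$ with $p\mid j$. The Thom class of a character of weight $w$ satisfies $P(U)=(1+w^{p-1}\zeta)U$. The coefficient $w^{p-1}\in\mathbb F_p$ is $0$ if the character is trivial on $\mathbb Z/p$, and $1$ otherwise. By the Cartan formula,
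$$P(U_W)=(1+\zeta)^{\tau(W)}U_W,\qquad \tau(W)=\tfrac12\big(\dim_{\mathbb R} W-\dim_{\mathbb R} W^{\mathbb Z/p}\big).$$
For $p=2$, all odd squares of $c$ and of $U_W$ vanish. The Cartan formula therefore holds for $P$ on every product used here.

Since $P$ commutes with $\delta$, we have in $\mathsf H_T^*(Y)$
$$P(c^sy)=(1+\zeta)^{\tau(F)+s}\,c^sy.\tag{9}$$
Since $\alpha$ has degree one, $P(\alpha)=\alpha$. So for $j\in\mathcal J$, after restriction to one orbit in $C_j$,
$$P(\alpha U_j)=(1+\zeta)^{\tau_j}\alpha U_j,\qquad \tau_j:=\tau(W_j)=\tau(F)+\frac{jN}2-\frac{jN}{2p}.\tag{10}$$
The last equality follows from (6).

### 5.2. The descent

For $j\in\mathcal J$ define
$$s_j=\frac{jN-n}2,\qquad e_j=\tau_j-\tau(F)-s_j=\frac n2-\frac{jN}{2p}.$$
By (8), $\iota^*\theta_j$ is a multiple of $c^{s_j}y$. The number $e_j$ is the difference between the exponents in (10) and (9). It is a positive integer, because $N$ is even, $p\mid j$ and $j<2k\le pk$. Let $q_j$ be the largest power of $p$ dividing $e_j$.

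Call $j\in\mathcal J$ *admissible* if
$$\iota^*\theta_j\ne0\qquad\text{and}\qquad jN+2pq_j\le2n.\tag{11}$$
The index $k$ is admissible. The first condition is Lemma 4. For the second, $e_k=(p-1)\frac n{2p}$, so $q_k$ divides the integer $\frac{n}{2p}$ and $2pq_k\le n$.

Let $j$ be the largest admissible index, and write $q=q_j$. Consider
$$\eta=P^q\theta_j-\binom{\tau_j}{q}\zeta^q\theta_j\ \in\ \mathsf H_T^u(X_j),\qquad u=jN+1+2(p-1)q .$$
The degree $u$ is odd, and $u<2n$ by (11). Since $jN\geq n$, condition (11) also gives $2pq\le n$. Hence
$$u-jN\le 1+n-n/p\le n-3 .$$
By Lemma 2(c) and (10), the class $\eta$ vanishes on $G_j$. By (7), it comes from $\mathsf H_T^u(X_{j+1})$.

Next write $\iota^*\theta_j=\lambda c^{s_j}y$ with $\lambda\ne0$. By (9), $\iota^*\eta$ is the degree $u$ component of
$$\lambda c^{s_j}y\,(1+\zeta)^{\tau(F)+s_j}\,\big(1-(1+\zeta)^{e_j}\big).$$
In $\mathbb F_p[\zeta]$ we have $(1+\zeta)^{e_j}=(1+\zeta^q)^{e_j/q}$, and $p\nmid e_j/q$. Therefore
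$$\iota^*\eta=-\lambda\,\frac{e_j}{q}\,c^{s_j}\zeta^qy\neq0 .$$
The nonvanishing follows from (8), since $u<2n$.

Apply Lemma 3 to a lift of $\eta$ to $X_{j+1}$. Since $\iota^*\eta\neq0$, there is $j'\in\mathcal J$ with
$$j'>j,\qquad \iota^*\theta_{j'}\ne0,\qquad j'N\le jN+2(p-1)q .$$
It follows that
$$0<e_j-e_{j'}=\frac{(j'-j)N}{2p}\le\frac{p-1}{p}\,q<q .$$
Since $q$ divides $e_j$, it does not divide $e_{j'}$. Hence $pq_{j'}\le q$, and
$$j'N+2pq_{j'}\le jN+2(p-1)q+2q=jN+2pq\le2n .$$
Thus $j'$ is admissible, contradicting the maximality of $j$.

We conclude that $N\in\{2,n\}$. Both values occur by (1). This proves Theorem A. ∎

## 6. Proof of Theorem B

We first recall Polterovich's example. For even $s\ge4$, let
$$K_s=\{e^{i\phi}x:\ \phi\in\mathbb R,\ x\in S^{s-1}\subset\mathbb R^s\}\subset\mathbb C^s .$$
Let $J$ be an orthogonal complex structure on $\mathbb R^s$, extended complex linearly to $\mathbb C^s$. Then $g_t=e^{\pi it}e^{\pi tJ}$ defines a unitary action of $\mathbb R/\mathbb Z$ preserving the Lagrangian $K_s$. Its eigenvalues are $e^{2\pi it}$ and $1$, each with multiplicity $s/2$.

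The map $(t,x)\mapsto g_tx$ is a diffeomorphism $S^1\times S^{s-1}\to K_s$. The loop $t\mapsto g_tx$ has area $\pi/2$ and Maslov index $2\deg(\det g_t)=s$. So $K_s$ is monotone, with minimal Maslov number $s$.

The next lemma is a case of the product construction of [ALP, EK]. We include a proof.

**Lemma 5.** *Let $N\in\mathcal N(K)$. Then $N\in\mathcal N(S^r\times K)$ for every $r\ge2$, and $\gcd(N,e)\in\mathcal N(S^1\times K)$ for every even integer $e$.*

*Proof.* Let $K\subset\mathbb C^s$ realize $N$. An open embedding $S^r\times\mathbb R^s\hookrightarrow\mathbb R^{r+s}$ lifts to a symplectic embedding $T^*S^r\times\mathbb C^s\hookrightarrow\mathbb C^{r+s}$. In the image of $S^r\times K$, loops in the factor $K$ keep their areas and Maslov indices. This settles the case $r\ge2$.

For $r=1$, first apply the symplectomorphism of $T^*(\mathbb R/\mathbb Z)\times\mathbb C^s$ given by
$$(t,\xi,z)\mapsto\big(t,\ \xi+\xi_0-b\pi|z_1|^2,\ e^{2\pi ibt}z_1,z_2,\dots,z_s\big),\qquad b\in\mathbb Z,\ \xi_0\in\mathbb R .$$
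This does not affect the areas or Maslov indices of loops in $K$. It changes the Maslov index of the new circle, which is even, by $2b$. Choose $b$ so that this index equals $e$. Varying $\xi_0$ gives the circle any prescribed area, so we can make the embedding monotone. ∎

**Lemma 6.** *If $s\ge4$ is even and $N$ is an even divisor of $s$, then $N\in\mathcal N(S^1\times S^3\times S^{s-1})$.*

*Proof.* Put $k=s/N$, so that $k\mid s/2$. Let $\Gamma\subset\mathbb R/\mathbb Z$ be the subgroup of order $k$. It acts freely on $S^3\subset\mathbb C^2$ by the scalars $e^{2\pi it}$, and on $\mathbb C^s$ by $g_t$. The latter action takes values in $SU(s)$, because $k\mid s/2$.

Consider the symplectic manifold $Z=(T^*S^3\times\mathbb C^s)/\Gamma$. It contains the lens space $B=(S^3\times0)/\Gamma$ as an isotropic submanifold, with symplectic normal bundle $S^3\times_\Gamma\mathbb C^s$. This bundle is trivial, as is every $SU(s)$-bundle over a $3$-manifold.

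By Whitney's theorem, $B$ also embeds in $\mathbb R^{s+3}\subset\mathbb C^{s+3}$. This embedding is isotropic. Its symplectic normal bundle is the complexification of an oriented bundle, so it too has structure group $SU(s)$ and is trivial. By the isotropic neighbourhood theorem [W], a neighbourhood of $B$ in $Z$ embeds symplectically in $\mathbb C^{s+3}$.

For small $\varepsilon$, this neighbourhood contains $(S^3\times\{|z|\le\varepsilon\})/\Gamma$, and hence the Lagrangian
$$L=(S^3\times\varepsilon K_s)/\Gamma .$$
Parametrize $S^3\times\varepsilon K_s$ by $(t,w,x)\mapsto(e^{2\pi it}w,\varepsilon g_tx)$. In these coordinates $\Gamma$ only translates $t$. Therefore
$$L\cong(\mathbb R/\tfrac1k\mathbb Z)\times S^3\times S^{s-1}.$$

For fixed $w$ and $x$, the loop $t\mapsto[w,\varepsilon g_tx]$, $0\le t\le1$, represents $k$ times a generator of $H_1(L;\mathbb Z)=\mathbb Z$. It bounds a disc in the fibre $\{w\}\times\{|z|\le\varepsilon\}$ with positive area and Maslov index $s$. So $L$ is monotone, with minimal Maslov number $s/k=N$. ∎

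*Proof of Theorem B.* By Lemma 5, with $e=N$ for circle factors, a realized value $N$ remains realized after multiplying by any further spheres. Starting from the unit circle gives the value $2$.

Now let $N>2$ be an even divisor of $s=d_i+1$. There are three cases.

* If $l\ge2$, apply Lemma 5 to $K_s$ with $e=N$.
* If $l=1$ and $d_i=3$, then $N=4$, and we start from $K_4$.
* If $l=1$ and $d_i\ne3$, then another factor is $S^3$, and we start from Lemma 6.

In each case we then multiply by the remaining factors. This proves the inclusion.

For the converse we argue as in [OS, Theorem 1.1]. Let $N\in\mathcal N(L)$ with $N\ne2$, so that $N\geq4$ is even. For a monotone Lagrangian in $\mathbb C^n$ with $N\ge3$, Damian [D] constructs a spectral sequence that starts from the homology $H_*(\widetilde L;\mathbb F_2)$ of the universal cover and converges to zero. Its $r$-th differential raises this homological degree by $rN-1$.

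The generator of $H_0$ cannot be a boundary, so it supports a nonzero differential. Hence $H_{rN-1}(\widetilde L;\mathbb F_2)\ne0$ for some $r\ge1$, and $rN-1$ is odd. We have $\widetilde L\simeq S^{d_1}\times\dots\times S^{d_m}$. If $m\le1$, or if $m=2$ and $d_1+d_2$ is even, the only odd degrees with nonzero homology are among the $d_i$. Thus $N\mid d_i+1$ for some $i$. ∎
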